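\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\tp}{\mathbf{t}_p}

\begin{document}
\title[Upper tree estimates and renorming]
{A short proof of the renorming theorem \\ for upper tree estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Causey proved that an operator between Banach spaces is $p$-asymptotically uniformly smoothable exactly when it satisfies $\ell_p$ upper tree estimates, and asymptotically uniformly flattenable exactly when it satisfies $c_0$ upper tree estimates. We give one short proof of both statements. The new unit ball is the convex hull of those vectors which can be placed in front of some branch of each weakly null tree while keeping an upper $\ell_p$ estimate. The argument needs only one good branch in each tree, gives sharp constants, and extends from power types to Orlicz moduli.
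\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Several rigidity theorems in the non-linear geometry of Banach spaces, such as those of \cite{GKL} and \cite{KR}, are proved by computing with an asymptotically uniformly smooth norm, and their conclusions depend on the power type of its modulus. One therefore wants to read off from the isomorphic structure of a space which power types its equivalent norms can have. Knaust, Odell, and Schlumprecht \cite{KOS} showed that a separable space with Szlenk index $\omega$ admits some non-trivial power type, and Godefroy, Kalton, and Lancien \cite{GKL} computed the supremum of the admissible exponents. The following theorem of Causey decides the question for each individual exponent, for operators as well as spaces, and with no separability assumption. The terms are defined in Section 2.

\begin{theorem}[\cite{C1}] Let $A:X\to Y$ be an operator between Banach spaces.
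\begin{enumerate}[(i)]
\item For $1<p<\infty$, the operator $A$ is $p$-asymptotically uniformly smoothable if and only if it satisfies $\ell_p$ upper tree estimates.
\item The operator $A$ is asymptotically uniformly flattenable if and only if it satisfies $c_0$ upper tree estimates.
\end{enumerate}
\label{main}
\end{theorem}

The purpose of this note is to give a simpler proof. For the identity of a separable space, the result can be deduced from the embedding theorems of \cite{FOSZ}. The general case is proved in \cite{C1} by two different constructions, each of which attaches a number to every $y\in Y$ by optimizing over trees. In the $c_0$ case this function is shown to be convex, and a sublevel set is taken as the new ball. In the $\ell_p$ case it is built, in the manner of Pisier \cite{P}, from the differences
$$C^{-p}\Bigl\|y+\sum a_iAx_i\Bigr\|^p-\sum|a_i|^p,$$
and is then convexified. Both constructions use the hypothesis that almost all branches of a tree are good, in the sense of ``big'' sets. That one good branch suffices is deduced afterwards from the determinacy of a game. Transfinite versions are given in \cite{C2} and \cite{CGS}, and there is a textbook account for spaces in \cite[Section 6.4]{BL}. We compare our proof only with that of \cite{C1}, to which \cite{CFL} also refers for the difficult implication.

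We replace both functions by a single set. The idea is to treat $y$ as \emph{one more term of the sequence}, with a coefficient of its own. Let $G$ consist of those $y$ such that every tree has a branch $(x_i)$ for which
$$(y,Ax_1,Ax_2,\ldots)$$
has an upper $\ell_p$ estimate with a fixed constant $M$. Such an estimate survives when two consecutive terms $y,z$ are merged into $ay+bz$ with $\|(a,b)\|_p\leqslant 1$. This shows at once that the convex hull of $G$ is the required unit ball. There is no auxiliary function whose properties must be checked, the construction uses neither big sets nor determinacy, and $p=\infty$ is not a separate case. The proof also gives the following quantitative form of the difficult implication.

\begin{theorem} Let $A:X\to Y$ be an operator, $1<p\leqslant\infty$, and $0<C<M$. Suppose that every tree in $B_X$ has a branch $(x_i)$ such that $\|\sum a_iAx_i\|\leqslant C\|(a_i)\|_p$ for all finitely supported scalar sequences $(a_i)$. Then there is a norm $|\cdot|$ on $Y$ such that
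$$\|y\|\leqslant |y|\leqslant \frac{M}{M-C}\|y\|\qquad\text{and}\qquad \limsup_\lambda|y+\sigma Ax_\lambda|\leqslant \|(|y|,M\sigma)\|_p$$
for all $y\in Y$, all $\sigma\geqslant 0$, and all weakly null nets $(x_\lambda)\subset B_X$.
\label{quant}
\end{theorem}

Some ingredients are borrowed. Gluing a family of trees below a weakly null net is the device used in \cite{C1}, and it is also the basic step in the determinacy of open games \cite{GS}. That smoothness estimates pass to convex hulls is observed in \cite[Proposition 2.2]{C1}. The converse implication is the usual compactness argument, as in \cite{C1} and \cite{CFL}. Our contribution is the choice of $G$. No result from these papers is assumed.

Section 2 contains the complete proofs of Theorems \ref{main} and \ref{quant}. The last two sections are supplements. In Section 3 we write the ball down explicitly when the hypothesis is given as a winning strategy, and in Section 4 we replace the power type by an arbitrary Orlicz function.

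\section{Definitions and the renorming theorem}

Scalars are real or complex. We fix a bounded linear operator $A:X\to Y$ between Banach spaces, and ignore the trivial case $Y=\{0\}$. We also fix $1<p\leqslant\infty$, write $\|\cdot\|_p$ for the $\ell_p$ norm of a scalar sequence, and read $\ell_p$ as $c_0$ when $p=\infty$.

The \emph{modulus of asymptotic uniform smoothness} of $A$ is the non-negative, non-decreasing function
$$\rho(\sigma,A)=\sup\Bigl\{\limsup_\lambda\|y+\sigma Ax_\lambda\|-1:\ y\in B_Y,\ (x_\lambda)\subset B_X\text{ a weakly null net}\Bigr\}.$$
For $p<\infty$, the operator is \emph{$p$-asymptotically uniformly smooth} if $\rho(\sigma,A)\leqslant R\sigma^p$ for some $R$ and all $\sigma>0$. It is \emph{asymptotically uniformly flat} if $\rho(\sigma_0,A)=0$ for some $\sigma_0>0$. It is \emph{$p$-asymptotically uniformly smoothable}, or \emph{asymptotically uniformly flattenable}, if it has the corresponding property for some equivalent norm on $Y$.

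Following \cite{C1}, let $\tp(A)\in[0,\infty]$ be the least $c$ such that
\begin{equation}
\limsup_\lambda\|y+bAx_\lambda\|\leqslant\|(\|y\|,cb)\|_p
\label{tp}
\end{equation}
for all $y\in Y$, all scalars $b$, and all weakly null nets $(x_\lambda)\subset B_X$. It is enough to test $b>0$. We write $\tp(A,|\cdot|)$ when $Y$ carries another norm $|\cdot|$. The next fact is stated without proof in \cite[Proposition 2.1]{C1}.

\begin{proposition} We have $\tp(A)<\infty$ if and only if $A$ is $p$-asymptotically uniformly smooth (for $p<\infty$) or asymptotically uniformly flat (for $p=\infty$).
\label{moduli}
\end{proposition}

\begin{proof} Inequality \eqref{tp} gives $\rho(\sigma,A)\leqslant\|(1,c\sigma)\|_p-1$. This is at most $c^p\sigma^p$ if $p<\infty$, and is zero for small $\sigma$ if $p=\infty$.

Conversely, let $b>0$ and let $L$ be the left side of \eqref{tp}. By scaling, $L\leqslant r(1+\rho(b/r,A))$ for every positive $r\geqslant\|y\|$. If $\rho(\sigma_0,A)=0$, take $r=\max\{\|y\|,b/\sigma_0\}$ to get $L\leqslant r$. If $\rho(\sigma,A)\leqslant R\sigma^p$ for all $\sigma$, take $r=\max\{\|y\|,b\}$. Convexity of $\theta\mapsto(1+R\theta)^p$ on $[0,1]$ gives
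\[L^p\leqslant r^p+\bigl((1+R)^p-1\bigr)b^p\leqslant\|y\|^p+(1+R)^pb^p.\qedhere\]
\end{proof}

For a finite or infinite sequence $(z_i)$ in $Y$, let
$$w(z_1,z_2,\ldots)=\sup\Bigl\{\Bigl\|\sum a_iz_i\Bigr\|:\ (a_i)\text{ finitely supported},\ \|(a_i)\|_p\leqslant 1\Bigr\},$$
with the value $0$ for the empty sequence. We need two properties of $w$:
\begin{gather}
\|y\|\leqslant w(y,z_1,z_2,\ldots)\leqslant\|y\|+w(z_1,z_2,\ldots),\label{bounds}\\
w(ay+bz,z_1,z_2,\ldots)\leqslant w(y,z,z_1,z_2,\ldots)\quad\text{if }\|(a,b)\|_p\leqslant 1.\label{merge}
\end{gather}
The first is clear. The second holds because $\|(a_0a,a_0b,a_1,a_2,\ldots)\|_p\leqslant\|(a_0,a_1,a_2,\ldots)\|_p$.

Let $D$ be any basis of weak neighborhoods of $0$ in $X$, directed by reverse inclusion, and let $D^{<\nn}$ be the set of non-empty finite sequences in $D$. We write $t|_i$ for initial segments and $\smallfrown$ for concatenation. By a \emph{tree} we mean a family $(x_t)_{t\in D^{<\nn}}\subset B_X$ such that $x_{(u_1,\ldots,u_n)}\in u_n$ always holds; these are the normally weakly null collections of \cite{C1}. Its \emph{branches} are the sequences $(x_{\tau|_i})_{i=1}^\infty$ with $\tau\in D^\nn$.

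A set $B\subset D^{<\nn}$ is \emph{inevitable} if, whenever $t$ is empty or belongs to $B$, we have $t\smallfrown(u)\in B$ eventually in $u\in D$. A set is \emph{big} if it has an inevitable subset. The operator $A$ satisfies \emph{$C$-$\ell_p$ upper tree estimates} if, for every tree, the set
$$\{t\in D^{<\nn}: w(Ax_{t|_1},Ax_{t|_2},\ldots,Ax_t)\leqslant C\}$$
is big. It satisfies \emph{$\ell_p$ upper tree estimates} if this holds for some $C$. An inevitable set contains all non-empty initial segments of some $\tau\in D^\nn$, as one sees by choosing the terms of $\tau$ in turn. Hence $C$-$\ell_p$ upper tree estimates imply that
\begin{equation}
\text{every tree has a branch $(x_i)$ with }w(Ax_1,Ax_2,\ldots)\leqslant C.
\label{branch}
\end{equation}

Part (i) of the next theorem is Theorem \ref{quant}.

\begin{theorem}\label{renorm} Let $0<C<M$.
\begin{enumerate}[(i)]
\item If \eqref{branch} holds, there is a norm on $Y$ with $\|\cdot\|\leqslant|\cdot|\leqslant\frac{M}{M-C}\|\cdot\|$ and $\tp(A,|\cdot|)\leqslant M$.
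\item If $\tp(A)<C$, then $A$ satisfies $C$-$\ell_p$ upper tree estimates.
\end{enumerate}
\end{theorem}

\begin{proof} (i) Let
$$G=\bigl\{y\in Y:\ \text{every tree has a branch $(x_i)$ with }w(y,Ax_1,Ax_2,\ldots)\leqslant M\bigr\}.$$
This set is balanced, and $(M-C)B_Y\subset G\subset MB_Y$ by \eqref{bounds} and \eqref{branch}. So the gauge $\mu$ of its convex hull $K$ is a norm, and $|\cdot|=M\mu$ satisfies the stated bounds.

Let $y\in G$ and $\|(a,b)\|_p\leqslant 1$. We claim that
\begin{equation}
\text{there is $u\in D$ such that $ay+bAx\in G$ for all $x\in u\cap B_X$.}
\label{stable}
\end{equation}
If not, choose for each $u\in D$ a vector $x_u\in u\cap B_X$ and a tree $(x^u_t)$ witnessing that $ay+bAx_u\notin G$. Glue these into one tree by setting $x_{(u)}=x_u$ and $x_{(u)\smallfrown t}=x^u_t$. Each branch of the glued tree consists of some $x_u$ followed by a branch $(x_i)$ of $(x^u_t)$, so by \eqref{merge},
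$$w(y,Ax_u,Ax_1,Ax_2,\ldots)\geqslant w(ay+bAx_u,Ax_1,Ax_2,\ldots)>M.$$
This contradicts $y\in G$ and proves the claim.

The claim remains true with $K$ in place of $G$. Indeed, if $y=\sum_j\theta_jy_j$ is a convex combination of points of $G$, then $ay+bAx=\sum_j\theta_j(ay_j+bAx)$, and we take $u$ inside the finitely many neighborhoods given by \eqref{stable}.

Now let $y\in Y$, $\sigma>0$, and let $(x_\lambda)\subset B_X$ be weakly null. Take $r>\mu(y)$ and put $s=\|(r,\sigma)\|_p$. Since $y/r\in K$, we have
$$\frac{y+\sigma Ax_\lambda}{s}=\frac rs\cdot\frac yr+\frac\sigma s\,Ax_\lambda\in K\quad\text{eventually.}$$
Letting $r$ decrease to $\mu(y)$ gives $\limsup_\lambda\mu(y+\sigma Ax_\lambda)\leqslant\|(\mu(y),\sigma)\|_p$. Multiplying by $M$ finishes (i).

(ii) Given a tree, we show that $B=\{t: w(Ax_{t|_1},\ldots,Ax_t)<C\}$ is inevitable. Let $t$ be empty or in $B$, let $n$ be its length, and put $z_i=Ax_{t|_i}$ and $m=\max\{w(z_1,\ldots,z_n),\tp(A)\}<C$. The net $(x_{t\smallfrown(u)})_{u\in D}$ is weakly null, so for each $a$ in the unit ball of $\ell_p^{n+1}$, \eqref{tp} gives
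$$\limsup_u\Bigl\|\sum_{i=1}^na_iz_i+a_{n+1}Ax_{t\smallfrown(u)}\Bigr\|\leqslant\bigl\|\bigl(m\|(a_i)_{i=1}^n\|_p,\ ma_{n+1}\bigr)\bigr\|_p\leqslant m.$$
The norms on the left are equicontinuous functions of $a$ on a compact set, so the estimate is uniform in $a$. That is, $\limsup_uw(z_1,\ldots,z_n,Ax_{t\smallfrown(u)})\leqslant m<C$, and $t\smallfrown(u)\in B$ eventually.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Upper tree estimates imply \eqref{branch}, so Theorem \ref{renorm}(i) and Proposition \ref{moduli} provide the renorming. Conversely, given the renorming, Proposition \ref{moduli} and Theorem \ref{renorm}(ii) give upper tree estimates for the new norm. These pass to the original norm with a change of constant.
\end{proof}

Let $T_p(A)$ be the infimum of those $C$ for which $A$ satisfies $C$-$\ell_p$ upper tree estimates. Nothing was lost in the constants above, so we have an exact formula.

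\begin{corollary} For every choice of $D$,
$$T_p(A)=\inf\{C>0:\eqref{branch}\text{ holds}\}=\inf\bigl\{\tp(A,|\cdot|):\ |\cdot|\text{ an equivalent norm},\ |\cdot|\geqslant\|\cdot\|\bigr\}.$$
\end{corollary}

\begin{proof} The first quantity is at least the second because upper tree estimates imply \eqref{branch}. The second is at least the third by Theorem \ref{renorm}(i). The third is at least the first by Theorem \ref{renorm}(ii), applied to $|\cdot|$.
\end{proof}

\begin{rem}\upshape The first equality, and the fact that $T_p(A)$ does not depend on $D$, are obtained from determinacy in \cite[Section 3]{C1}. Taking $M$ large makes the new norm $(1+\ee)$-equivalent to the old one. Finally, if $A$ is the identity of $X$, the unit ball of $|\cdot|$ lies in $B_X$. So the estimate in Theorem \ref{quant} persists when the domain is renormed too, and we recover Theorem \ref{main} for Banach spaces.
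\end{rem}

\section{An aside on winning strategies}

In \cite{CFL} and \cite{BL} the hypothesis is phrased, for spaces, as a game. In round $n$, Player I names $u_n\in D$ and Player II answers with $x_n\in u_n\cap B_X$. Player I wins if $w(Ax_1,Ax_2,\ldots)\leqslant C$. A winning strategy for Player I implies \eqref{branch}, since Player II may answer from a given tree. But if one starts from a strategy, even the gluing can be skipped.

Fix a winning strategy and $M>C$. Let $S$ be the set of sequences $(x_1,\ldots,x_n)$, $n\geqslant0$, which Player II can produce against it, and let
$$G'=\Bigl\{a_0y+\sum_{i=1}^na_iAx_i:\ \|y\|\leqslant M-C,\ (x_i)_{i=1}^n\in S,\ \|(a_i)_{i=0}^n\|_p\leqslant1\Bigr\}.$$
Every member of $S$ can be continued to a full play, so $(M-C)B_Y\subset G'\subset MB_Y$, and $G'$ is balanced. Suppose $z\in G'$ arises from $(x_1,\ldots,x_n)$ and $u$ is the next move of Player I. For $x\in u\cap B_X$ we have $(x_1,\ldots,x_n,x)\in S$, and hence $az+bAx\in G'$ whenever $\|(a,b)\|_p\leqslant1$. This is \eqref{stable} for $G'$. The last two paragraphs of the proof of Theorem \ref{renorm}(i) then show that $M$ times the gauge of the convex hull of $G'$ is a norm as in Theorem \ref{quant}.

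\section{An observation on Orlicz moduli}

The gluing argument used only that the condition defining $G$ survives the merging of two terms. This lets us treat other moduli. Let $F:[0,\infty)\to[0,\infty)$ be convex and not identically zero, with $F(0)=0$. For a finitely supported scalar sequence $a$, let
$$\|a\|_F=\inf\Bigl\{s>0:\sum F(|a_i|/s)\leqslant1\Bigr\}.$$
The choice $F(\sigma)=\sigma^p$ gives the $\ell_p$ norm, and $F(\sigma)=\max\{\sigma-1,0\}$ gives a norm equivalent to that of $c_0$. Deriving upper Orlicz estimates from the modulus is a familiar technique (see, for instance, \cite{K}). We do not know of a reference for the implication from (ii) to (i) below.

\begin{theorem} The following are equivalent.
\begin{enumerate}[(i)]
\item For some $C>0$ and some equivalent norm on $Y$, $\rho(\sigma,A)\leqslant F(C\sigma)$ for all $\sigma>0$.
\item For some $C>0$, every tree has a branch $(x_i)$ such that $\|\sum a_iAx_i\|\leqslant C\|a\|_F$ for all finitely supported $a$.
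\end{enumerate}
\end{theorem}

\begin{proof} In each direction we may assume that $C=1$ in the hypothesis, by replacing $F$ with $F(C\,\cdot)$. Convexity gives $F(\theta\sigma)\leqslant\theta F(\sigma)$ for $0\leqslant\theta\leqslant1$, and therefore $\|a\|_F\leqslant1+\sum F(|a_i|)$.

Assume (ii). Call a sequence $(y,z_1,z_2,\ldots)$ in $Y$ \emph{good} if
$$\Bigl\|a_0y+\sum_{i\geqslant1}a_iz_i\Bigr\|\leqslant1+|a_0|+\sum_{i\geqslant1}F(|a_i|)$$
for all finitely supported $(a_i)_{i\geqslant0}$ with $|a_0|\leqslant1$. Let $G$ be the set of $y$ such that every tree has a branch $(x_i)$ with $(y,Ax_1,Ax_2,\ldots)$ good. Then $G$ is balanced and $B_Y\subset G\subset2B_Y$. Fix $\sigma>0$ and put $s=1+F(\sigma)$. If $(y,z,z_1,\ldots)$ is good, so is $((y+\sigma z)/s,z_1,\ldots)$, because
$$\frac{|a_0|}s+F\Bigl(\frac{|a_0|}s\,\sigma\Bigr)\leqslant\frac{|a_0|}s\bigl(1+F(\sigma)\bigr)=|a_0|.$$
With this in place of \eqref{merge}, the same gluing proves \eqref{stable} for $(a,b)=(1/s,\sigma/s)$, and the claim again passes to the convex hull $K$ of $G$. Thus the gauge $\mu$ of $K$ satisfies
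$$\limsup_\lambda\mu(y+\sigma Ax_\lambda)\leqslant1+F(\sigma)$$
for every $y\in K$ and every weakly null net $(x_\lambda)\subset B_X$. As $K$ is dense in the unit ball of $\mu$, (i) follows.

Assume (i). Since (ii) is unaffected by renorming $Y$, we may suppose that the given norm has $\rho(\cdot,A)\leqslant F$. For $y\in Y$, a scalar $b$, a weakly null net $(x_\lambda)\subset B_X$, and $r=\max\{1,\|y\|\}$,
\begin{equation}
\limsup_\lambda\|y+bAx_\lambda\|\leqslant r\bigl(1+F(|b|/r)\bigr)\leqslant r+F(|b|).
\label{orlicz}
\end{equation}
Given a tree, let $h(\varnothing)=0$, and for $t\in D^n$ let
$$h(t)=\max\Bigl\{\Bigl\|\sum_{i=1}^na_iAx_{t|_i}\Bigr\|-\sum_{i=1}^nF(|a_i|):\ \|(a_i)_{i=1}^n\|_F\leqslant1\Bigr\}.$$
Apply \eqref{orlicz} with $y=\sum_{i=1}^na_iAx_{t|_i}$ and $b=a_{n+1}$. Equicontinuity on a compact set of coefficients, as in Theorem \ref{renorm}(ii), gives $\limsup_uh(t\smallfrown(u))\leqslant\max\{1,h(t)\}$. So $\{t:h(t)<2\}$ is inevitable. Since $\|a\|_F\leqslant1$ implies $\sum F(|a_i|)\leqslant1$, any branch through this set satisfies (ii) with constant $3$.
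\end{proof}

\end{document}
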